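# A short proof of the classification of eight-dimensional SU(3)-manifolds of cohomogeneity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gambioli's classification of closed 8-manifolds with a cohomogeneity one action of $SU(3)$. Both singular isotropy groups are put in standard form in a single basis of $\mathbb C^3$. The list then comes from two tests: which of the integers $p,\ q,\ p+q$ are at most 1, and whether $q$ divides 3. We also obtain the full simply connected classification, including two manifolds missing from Gambioli's 2006 preprint.

## 1. Introduction

Throughout, $G=SU(3)$ acts smoothly with cohomogeneity one on a closed connected 8-manifold $M$. The principal isotropy group $H$ is therefore one-dimensional. *Equivalent* means $G$-equivariantly diffeomorphic. The orbit space is a circle or an interval [Mo]. In the second case $M$ is glued from tubes around two orbits $G/K_-$ and $G/K_+$.

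### Known results

Gambioli [Ga] considers the following tubes:

- $\mathbb S$ and $\mathbb L$, with isotropy $SU(2)$ and $SO(3)$ respectively, and slice $\mathbb R^3$.
- $\mathbb P(m)$ for odd $m\ge1$, with isotropy $U(2)$ and slice $\mathbb C^2$, on which the centre acts with weight $m$.
- $\mathbb F(a,b)$, with isotropy $T^2$ and slice character of weight $(a,b)$. The label must be read up to sign and the Weyl group.

His main theorem [Ga, Theorem 3.1, Tables 2 and 3] is the following.

> **Theorem (Gambioli).** Up to equivalence, the manifolds glued from two of these tubes, with $\gcd(a,b)=1$, are:
>
> - one each of the forms $\mathbb S\cup\mathbb S$, $\mathbb S\cup\mathbb L$, $\mathbb L\cup\mathbb L$, $\mathbb S\cup\mathbb P(1)$, $\mathbb L\cup\mathbb P(1)$;
> - one of the form $\mathbb P(m)\cup\mathbb P(m)$ for each $m\geq3$, and two for $m=1$;
> - one each of the forms $\mathbb F(a,b)\cup\mathbb F(a,b)$, $\mathbb F(\frac{m-1}2,1)\cup\mathbb P(m)$, $\mathbb F(0,1)\cup\mathbb S$, $\mathbb F(0,1)\cup\mathbb L$.

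His proof classifies the slice representations, computes the normalizers of the isotropy groups, and applies Uchida's gluing criteria [Uc] to each kind of tube. He treats disconnected isotropy groups and circular orbit spaces separately.

Kuroki [Ku] outlines a refinement in some cases. Frank [Fr, §4] uses group diagrams to find, case by case, the five primitive simply connected examples with positive Euler characteristic.

### Statements

Let $T\subset G$ be the torus of matrices $t=\operatorname{diag}(t_1,t_2,t_3)$. For $\{i,j,k\}=\{1,2,3\}$ define three subgroups of $G$:

- $A_i\cong SU(2)$, the stabilizer of the basis vector $e_i$;
- $B_i\cong SO(3)$, the stabilizer of the quadratic form $x_i^2+2x_jx_k$;
- $C_i=\{t\in T:t_i=1\}=A_i\cap T=B_i\cap T$, a circle.

For integers $0\le p\le q$ with $q\geq1$, put
$$H_{p,q}=\{t\in T:\ t_1^{\,q}=t_2^{\,p}\}.$$
For $H=H_{p,q}$ we define four types of *end* $K\supset H$.

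| Type | Available when | $K$ | $G/K$ |
|---|---|---|---|
| $\mathbb F$ | always | $T$ | flag manifold |
| $\mathbb S$ | $p=0$ | $A_1H$ | $S^5/\mathbb Z_q$ |
| $\mathbb L$ | $p=0$ and $q\in\{1,3\}$ | $B_1H$ | $(SU(3)/SO(3))/\mathbb Z_q$ |
| $\mathbb P$ | $p=1$, or $(p,q)=(0,1)$ | $A_1H$, or $A_2H$, respectively | $\mathbb{CP}^2$ |

Let $\{X,Y\}$ be an unordered pair of available types, possibly equal. Write $M_{p,q}(X,Y)$ for the manifold whose group diagram (§2) consists of $H_{p,q}$ and these two ends.

Call $M$ *toral* if $M/G$ is an interval, $H$ is abelian, and each of $K_\pm$ is either a maximal torus or has dimension at least 3.

**Theorem A.** *Every toral $M$ is equivalent to exactly one of the manifolds $M_{p,q}(X,Y)$ and $\mathrm{Gr}_2(\mathbb C^3\oplus\mathbb C)$.*

This contains Gambioli's theorem, as we check at the end of §3.

For the next statement, let $U=S(U(2)\times U(1))$, with centre $Z$. The group $U/Z\cong SO(3)$ acts on $\mathbb{CP}^2=P(\mathbb R^3\otimes\mathbb C)$ and on the unit sphere $S^4$ of traceless real symmetric $3\times3$ matrices. Put
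$$E_1=G\times_U\mathbb{CP}^2,\qquad E_2=G\times_US^4 .$$

**Theorem B.** *Up to equivalence, and without repetition, the simply connected $M$ are:*

1. *the $M_{p,q}(X,Y)$ with $\gcd(p,q)=1$ or $\mathbb F\in\{X,Y\}$;*
2. *$\mathrm{Gr}_2(\mathbb C^3\oplus\mathbb C)$, $E_1$ and $E_2$.*

**Theorem C** ([Ga, Theorem 3.2])**.** *Suppose that $M/G$ is a circle and $G/H$ is simply connected. Then $M$ is equivalent to a product $G/H_{p,q}\times S^1$ with $\gcd(p,q)=1$, with exactly one exception. The exception is a non-orientable bundle with fibre $G/H_{0,1}$.*

### What is new

The main contribution is the proof of Theorem A. We write every end as $K=JH$ and move $J$ to one of the seven groups $T,A_i,B_i$ while keeping $H$ fixed. This has three effects.

- The classification of slice representations is replaced by the fact that $\{z\in U(1):z^n=1\}$ is connected only for $|n|\le1$.
- No list of normalizers is needed, and no gluing map has to be extended over a tube.
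- Regular, singular and disconnected principal isotropy groups are handled by the same argument.

The tools are classical. In particular, Frank [Fr, §4] conjugates inside the centralizer of $H$ to obtain a common maximal torus in some of his cases. Here that step is made once, for all cases.

Theorem B also corrects the simply connected list in [Ga], which omits $E_1$ and $E_2$. The last paragraph of §3.2 there excludes disconnected two-dimensional isotropy groups on the grounds that $K_-$ and $K_+$ would coincide. They need not coincide. Theorem 3.1 of [Ga] is unaffected.

References to [Ga] are to the November 2006 preprint. I have not compared Theorem B with the later journal version or with the full text of [Ku], and I claim no priority for $E_1$ and $E_2$.

## 2. Group diagrams

We use the following standard facts, valid for any compact connected group. See [Mo], [Br, IV.8], [GWZ, §1] and [Ho, §1.1]. A superscript $0$ denotes the identity component.

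Suppose that $M/G$ is an interval. Choose an invariant metric and a minimal geodesic joining the two non-principal orbits. Its interior points have a common isotropy group $H$, and its endpoints have isotropy groups $K_\pm\supset H$. The spaces $K_\pm/H$ are the unit spheres of the slices $V_\pm$, and
$$M=\big(G\times_{K_-}D(V_-)\big)\ \cup_{G/H}\ \big(G\times_{K_+}D(V_+)\big).$$
The *diagram* $(H;K_-,K_+)$ determines $M$ up to equivalence. Every triple of closed subgroups with $K_\pm/H$ spheres is a diagram.

The equivalence class does not change under any of these moves:

- exchanging $K_-$ and $K_+$;
- conjugating the whole diagram;
- a *slide*, which conjugates just one of $K_\pm$ by an element of the identity component of the centralizer $Z_G(H)$.

A slide changes the gluing map only by an equivariant isotopy. We will not need any converse to these moves.

If $M/G$ is a circle, then $M$ is the mapping torus of $gH\mapsto gnH$ for some $n\in N_G(H)$. Its equivalence class depends only on the component of $N_G(H)$ containing $n$.

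## 3. Proof of Theorem A

Let $W\subset G$ be the group of permutation matrices, each multiplied by its sign. Conjugation by $W$ permutes the entries of $T$ and the indices of $A_i,B_i,C_i$. Let $\tau\in W$ correspond to the transposition $(23)$.

**Lemma 1.** *Let $H$ be a subgroup of $T$. Then $Z_G(H)$ is connected. If $g\in G$ and $g^{-1}Hg\subset T$, then $g\in Z_G(H)\,W$.*

*Proof.* The centralizer consists of the elements of determinant one in the product of the unitary groups of the weight spaces of $H$ in $\mathbb C^3$. It is therefore connected.

The columns of $g$, like the standard basis, form a basis of common eigenvectors of $H$. The characters occurring in the two bases agree up to order. Hence, for some $w\in W$, the matrix $gw^{-1}$ sends each $e_i$ into its own weight space, and so commutes with $H$. ∎

**Lemma 2.** *Every closed abelian one-dimensional subgroup $H\subset G$ is conjugate to exactly one $H_{p,q}$. The group $H_{p,q}$ has $\gcd(p,q)$ components, and*
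$$H_{p,q}\cap C_i\cong\{z\in U(1):z^{n_i}=1\},\qquad (n_1,n_2,n_3)=(p,\ q,\ p+q).$$

*Proof.* Diagonalize $H$. Then $T/H$ is a circle, so $H$ is the kernel of a nontrivial character $\chi$ of $T$. Parametrize $C_1,C_2,C_3$ by
$$\operatorname{diag}(1,z,\bar z),\qquad \operatorname{diag}(\bar z,1,z),\qquad \operatorname{diag}(z,\bar z,1).$$
These three matrices have product $I$, so the degrees $m_i$ of $\chi$ on the $C_i$ sum to zero. Since $H\cap C_i=\{z^{m_i}=1\}$, the numbers $|m_i|$ depend only on $H$, and $W$ permutes them.

Arrange that $|m_1|\le|m_2|\le|m_3|$. Then $m_1m_2\ge0$. After inverting $\chi$ if necessary, $(m_1,m_2)=(p,q)$ with $0\le p\le q$. On $T=C_1\times C_2$ we now have $\chi(x,y)=x^py^q=t_2^{\,p}t_1^{-q}$. Its kernel is $H_{p,q}$ and has $\gcd(p,q)$ components.

By Lemma 1, conjugate subgroups of $T$ are conjugate under $W$. So $(p,q)$ is unique. ∎

**Lemma 3.** *Let $H\subset K$ be closed subgroups of $G$, with $\dim H=1$ and $K/H$ a sphere of dimension at least 2. Then $H\cap K^0=H^0$. Moreover $K=JH$, where $J$ is normal in $K$, is conjugate to $A_1$ or $B_1$, and has connected intersection with $H$.*

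*Proof.* The sphere is connected and simply connected, so $K=K^0H$ and $H\cap K^0=H^0$. Let $J$ be the commutator subgroup of $K^0$. The sphere $K^0/H^0$ fibres over the torus $K^0/JH^0$ with connected fibre. That torus is thus simply connected, so it is a point. Hence $K=JH$ and $K/H=J/(J\cap H)$. Simple connectivity now shows that $J\cap H$ is connected.

The group $J$ is nontrivial, connected and semisimple. It is not $G$, because $\pi_2(G/H)\cong\pi_1(H^0)=\mathbb Z$ while $\pi_2(S^7)=0$. Thus $\dim J<8$, and every simple factor of its Lie algebra is $\mathfrak{su}(2)$. Such a factor acts on $\mathbb C^3$ either as $\mathbb C\oplus\mathbb C^2$ or irreducibly. In both cases its commutant is abelian, so there is no second factor. The two representations give $A_1$ and $B_1$. ∎

**Proposition 4.** *Let $H=H_{p,q}\subset K$. Suppose that $K$ is a maximal torus or that $K/H$ is a sphere of dimension at least 2. After a slide, $K$ is one of*
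$$T,\qquad A_iH\ \text{ with } n_i\le1,\qquad B_1H\ \text{ with } p=0,\ q\mid3 .$$
*Conversely, each of these is a group whose quotient by $H$ is a sphere.*

*Proof.* Put $J=K$ if $K$ is a torus, and otherwise take $J$ from Lemma 3. We first find $g\in G$ with
$$g^{-1}Hg\subset T,\qquad g^{-1}Jg\in\{T,A_1,B_1\}.$$

- If $J$ is a torus, diagonalize it.
- If $J\cong SU(2)$, then $H$ normalizes $J$ and so preserves its fixed line. Take an orthonormal eigenbasis for $H$ whose first vector lies on that line.
- If $J\cong SO(3)$, then $J\cap H$ is nontrivial, since $SO(3)$ is not a sphere. Being connected, it equals $H^0$, which is thus a maximal torus of $J$. Conjugate $(J,H^0)$ to $(B_1,C_1)$. Then $H$ becomes diagonal, because it commutes with $C_1$, whose three weights are distinct.

By Lemma 1, $g=cw$ with $w\in W$ and $c$ in the connected group $Z_G(H)$. After sliding by $c^{-1}$, the group $J$ is one of $T,A_i,B_i$. It remains to decide when $H$ normalizes $J$ and $J/(J\cap H)$ is a sphere.

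For $J=T$ this always holds.

The group $A_i$ is normalized by $T$. The intersection $A_i\cap H=C_i\cap H$ is connected exactly when $n_i\le1$. The quotient is then $S^3$ if $n_i=1$, and $S^2$ if $n_i=0$.

For $J=B_i$, the intersection $B_i\cap H=C_i\cap H$ must be a circle, and the quotient is then $S^2$. This means $n_i=0$, so $i=1$, $p=0$ and $H=\{t:t_1^q=1\}$. By Schur's lemma, the only $B_1$-invariant quadratic forms are the multiples of $x_1^2+2x_2x_3$. So $t\in T$ normalizes $B_1$ exactly when it rescales this form. That condition is $t_1^2=t_2t_3$, or equivalently $t_1^3=1$. Hence $H$ normalizes $B_1$ exactly when $q\mid3$. ∎

**Proof of Theorem A.** By Lemma 2 we may take $H=H_{p,q}$. Apply Proposition 4 to each end. Its list consists of the ends in the table and two others:

- $A_2H$ when $(p,q)=(1,1)$. The element $(12)\in W$ centralizes $H=\{t:t_1=t_2\}$, so it slides this end to $A_1H$.
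- $A_3H$ when $(p,q)=(0,1)$. Conjugation by $\tau$ preserves $H,T,A_1,B_1$ and exchanges $A_2$ with $A_3$. It therefore removes this end from the diagram, unless the other end is $A_2H$.

So $M$ is equivalent to some $M_{p,q}(X,Y)$ or has the diagram $(C_1;A_3C_1,A_2C_1)$. The latter is the diagram of $\mathrm{Gr}_2(\mathbb C^3\oplus\mathbb C)$ along the normal geodesic
$$\gamma(s)=\operatorname{span}(e_2,\ \cos s\,e_1+\sin s\,e_4),\qquad 0\le s\le\pi/2 .$$

It remains to show that there are no repetitions. The pair $(p,q)$ is an invariant of $M$ by Lemma 2. So is $\{X,Y\}$, since the four types have non-isomorphic groups $K^0$, namely $T^2$, $SU(2)$, $SO(3)$ and $U(2)$. We therefore only have to distinguish $M_{0,1}(\mathbb P,\mathbb P)$ from the Grassmannian.

The former has $K_-=K_+$, so it maps equivariantly to $G/K_\pm=\mathbb{CP}^2$. Suppose that the Grassmannian had a continuous equivariant map $f$ to $\mathbb{CP}^2$. Since $C_1$ has only three fixed points in $\mathbb{CP}^2$, the path $f\circ\gamma$ would be constant. Its value would be fixed by both $A_2$ and $A_3$. But $A_i$ fixes only $[e_i]$, a contradiction. ∎

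### Deduction of Gambioli's theorem

His manifolds are toral. Indeed, either one of $K_\pm$ is a torus, which contains $H$, or $H$ is a circle by Lemma 3. His tubes translate as follows.

- $\mathbb S$ and $\mathbb L$ are our ends of the same names with $(p,q)=(0,1)$.
- The character of $\mathbb F(a,b)$ has degrees $a$ and $b$ on $C_3$ and $C_1$. So $p\le q$ are the two smallest of $|a|,|b|,|a+b|$.
- The slice of $\mathbb P(2r+1)$ is the representation $\operatorname{diag}(\lambda,Q)\mapsto\lambda^{-r}Q$ of $S(U(1)\times U(2))$. The first basis vector of the slice has stabilizer $\{t\in T:t_2=t_1^r\}$. So $\{p,q\}=\{1,r\}$.

For coprime $p,q$, Theorem A now gives exactly his list:

| $(p,q)$ | Tubes | Manifolds |
|---|---|---|
| $(0,1)$ | $\mathbb F(0,1),\ \mathbb S,\ \mathbb L,\ \mathbb P(1)$ | one for each of the ten pairs, and a second $\mathbb P(1)\cup\mathbb P(1)$ |
| $(1,r)$, $r\geq1$ | $\mathbb F(r,1),\ \mathbb P(2r+1)$ | one for each of the three pairs |
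| $p\ge2$ | $\mathbb F(p,q)$ | one |

**Remark.** The facts in §2 include the existence and uniqueness of the slice representation for a given pair $(K,H)$. For our ends this is elementary, so no classification of actions on spheres is concealed there. The slice is the Euclidean cone over an invariant round metric on $K/H$, and it suffices to see that there is exactly one such metric up to scale.

On a homogeneous circle or 2-sphere this is clear. Otherwise $K/H=J\cong SU(2)$ by Lemma 3. The bi-invariant metric on $J$ is round, and it is $K$-invariant because $H$ acts by conjugation. It is the only choice, since a real four-dimensional representation of $SU(2)$ that is free on the unit sphere is left multiplication on the quaternions.

## 4. Proof of Theorem B

A simply connected $M$ does not fibre over a circle, so we may assume that $M/G$ is an interval. We begin with the usual computation of the fundamental group (compare [GWZ, §1] and [Ho, §1.2]).

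Since $G$ is simply connected, van Kampen's theorem identifies $\pi_1(M)$ with the pushout of
$$\pi_0(K_-)\longleftarrow\pi_0(H)\longrightarrow\pi_0(K_+).$$
If $K_+/H=S^0$, the quotient map $K_+\to K_+/H\cong\mathbb Z_2$ and the trivial map on $K_-$ give a surjection $\pi_1(M)\to\mathbb Z_2$. The same applies to $K_-$. So we may assume that both spheres are connected. Then $K_\pm=K_\pm^0H$, both arrows are onto, and
$$\pi_1(M)\cong H/H_-H_+,\qquad H_\pm=H\cap K_\pm^0. \tag{1}$$

For a toral diagram, $H_\pm=H$ at an end of type $\mathbb F$, and $H_\pm=H^0$ at any other end by Lemma 3. So a toral $M$ is simply connected exactly when $H$ is connected or some end has type $\mathbb F$. By Theorem A and Lemma 2, this gives item 1 and the Grassmannian.

Now let $M$ be simply connected and not toral. By (1), $H=H_-H_+$.

**Both spheres are circles.** Suppose, say, that $\dim K_+/H\ge2$. Then $H_+=H^0$, so $H=H_-$ and $K_-$ is connected. If $K_-/H$ is a circle, then $K_-$ is a maximal torus. Otherwise $H=H^0$ by Lemma 3. In both cases $M$ is toral, a contradiction.

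**Reduction to $SO(3)$.** The groups $T_\pm=K_\pm^0$ are therefore maximal tori. If they were equal, or if $H$ were connected, both would contain $H=H_-H_+$, and $M$ would be toral. So $T_-\ne T_+$ and $H\neq H^0$.

A circle with three distinct weights lies in only one maximal torus. Hence $H^0$ has a repeated weight, and after conjugation
$$H^0=Z=\{\operatorname{diag}(z,z,z^{-2})\}.$$
The groups $K_\pm=T_\pm H$ normalize $Z$. They therefore preserve its two-dimensional weight space and lie in $U$.

**Two possible diagrams.** In $U/Z=SO(3)$, the tori $T_\pm$ become the groups of rotations about two distinct axes $\ell_\pm$. The nontrivial finite group $\Gamma=H/Z$ preserves each axis. It equals $\Gamma_-\Gamma_+$, where $\Gamma_\pm=H_\pm/Z$ consists of rotations about $\ell_\pm$.

If a nontrivial rotation preserves a line other than its axis, then it is a half-turn and the line is perpendicular to the axis. Hence $\ell_-\perp\ell_+$ and, after exchanging the ends if necessary,
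$$(|\Gamma_-|,|\Gamma_+|)=(2,1)\quad\text{or}\quad(2,2).$$
In each case this determines $H$ and $K_\pm=T_\pm H$ up to simultaneous conjugation.

**Both occur.** Take $\ell_-$ and $\ell_+$ to be the first and second coordinate axes. Modulo $Z$, the two diagrams are
$$(\mathbb Z_2;\,SO(2),\,O(2))\qquad\text{and}\qquad(\mathbb Z_2^2;\,O(2),\,O(2)).$$
The first is the diagram of $\mathbb{CP}^2$ along $[0:\cos s:i\sin s]$, with $s$ running from $\pi/4$ to $0$. The second is the diagram of $S^4$ along the arc from $\operatorname{diag}(2,-1,-1)/\sqrt6$ to $\operatorname{diag}(1,-2,1)/\sqrt6$. The corresponding $G$-manifolds are thus $E_1$ and $E_2$, and they are simply connected by (1).

Finally, $E_j$ has exactly $j$ orbits whose isotropy groups are two-dimensional and disconnected. So $E_1$ and $E_2$ are inequivalent, and neither is toral. ∎

## 5. Proof of Theorem C

Since $G/H$ is simply connected, $H$ is a circle. By Lemma 2 we may take $H=H_{p,q}$ with $\gcd(p,q)=1$. The homomorphism $N_G(H)\to\operatorname{Aut}(H)=\{\pm1\}$ has kernel $Z_G(H)$, which is connected by Lemma 1. So besides the product there is at most one mapping torus, and it requires an element of $G$ that inverts $H$.

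If such an element exists, the three weights of $H$ on $\mathbb C^3$ are permuted by a change of sign. One of them is then zero, so $H=H_{0,1}=C_1$.

Conversely, $\tau$ inverts $C_1$. The map $\operatorname{Ad}\tau$ has determinant $1$ on $\mathfrak g$ and $-1$ on $\mathfrak h$, hence $-1$ on $\mathfrak g/\mathfrak h$. Left translations preserve the orientation of $G/H$, so $gH\mapsto g\tau H$ reverses it. Its mapping torus is non-orientable and is therefore not one of the products. ∎
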